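# Inertial manifolds of dimension $O(L^{3/2})$ for the complex Ginzburg–Landau equation via angles between tangent subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension of an inertial manifold is often estimated from the angles between subspaces spanned by covariant Lyapunov vectors, but the estimate rests on a conjecture. We give a necessary and sufficient condition under which a dominated splitting is tangent to an inertial manifold, and we verify it for the one-dimensional complex Ginzburg–Landau equation with nonzero linear dispersion. On a domain of length $L$, every even $k\ge CL^{3/2}$ is the dimension of a normally hyperbolic inertial manifold. The spectral gap condition requires $k$ of order $L^2$. Up to a power factor, the corresponding angle is at least $\exp(-CL^2/k)$. If the linear gain may vary analytically in space, both the threshold $L^{3/2}$ and the exponent $L^2/k$ are optimal. For a chain of $N$ Lorenz oscillators we prove the lower bound $2N$.

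## Introduction

The long-time behavior of many dissipative distributed systems is governed by finitely many variables. This is made precise by an inertial manifold, a finite-dimensional positively invariant manifold that contains the global attractor and attracts all trajectories exponentially [1, 2].

The main difficulty is to determine how many variables are needed. The complex Ginzburg–Landau equation is known to possess inertial manifolds [3]. The classical construction requires a gap between consecutive eigenvalues of the diffusion operator to exceed the Lipschitz constant of the nonlinearity. On an interval of length $L$ the $n$th gap is of order $n/L^2$, so this gives a dimension of order $L^2$. We know of no published bound with a smaller exponent.

Numerical studies of covariant Lyapunov vectors (CLVs) point to much smaller dimensions. Yang et al. [4] and Takeuchi et al. [5] found that finitely many entangled vectors separate from all the others, and conjectured that they span the tangent space of an inertial manifold. Kuptsov [6] proposed a fast algorithm for the angles between the corresponding subspaces and applied it to the Ginzburg–Landau equation and to a chain of Lorenz oscillators. He later added a two-point test [7], noting that neither test proves that a manifold exists.

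In this work we turn the angle criterion into a theorem and evaluate it analytically. The main result, Theorem 2, lowers the dimension for the dispersive Ginzburg–Landau equation from $L^2$ to $L^{3/2}$. Theorem 3 shows that this threshold is optimal in the class of equations considered.

The geometric part builds on the center manifold theorem of Bonatti and Crovisier [8] for diffeomorphisms; see also [9]. The analytic part uses the similarity principle for the Cauchy–Riemann operator [10]. Related devices in the theory of inertial manifolds are spatial averaging [11], its combination with averaging over dispersive oscillations [12], and gauge transformations that remove advection terms [13]. The role of the spatial mean of $|u|^2$ in the Lyapunov spectrum was observed numerically in [14].

## I. The Method

Consider a system $\dot X=F(X)$ in $\mathbb R^m$ with $F\in C^1$ and flow $\Phi_t$. Let $\mathcal A$ be a compact, invariant, asymptotically stable set. As in [6], $S_k$ denotes the span of the first $k$ CLVs, $C_k$ the span of the others, and $\theta_k$ the smallest principal angle between them. If $P_k$ is the projection onto $S_k$ along $C_k$, then $\sin\theta_k=1/\|P_k\|$.

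The uniform version of the separation sought in [4–6] is a *dominated splitting of index $k$*. This means that $S_k$ and $C_k$ are complementary continuous invariant bundles on all of $\mathcal A$, and that for some $K,\nu>0$
$$|D\Phi_t w|\le Ke^{-\nu t}|D\Phi_t v|,\qquad t\ge0,$$
for all unit vectors $v\in S_k$, $w\in C_k$ at the same point. If $C_k$ is also uniformly contracted, every point has a strong stable manifold tangent to $C_k$. A *strong connection* is a pair of distinct points of $\mathcal A$ on one such manifold.

By an *inertial manifold* we mean a compact, positively invariant $C^1$ manifold with boundary that contains $\mathcal A$ in its interior and has the following tracking property. Every trajectory attracted to $\mathcal A$ is, after a finite time, approached exponentially by a trajectory on the manifold. The manifold is *normally hyperbolic* if, along $\mathcal A$, it is tangent to the bundle $S_k$ of a dominated splitting with uniformly contracted $C_k$. We use the same definitions for partial differential equations.

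**Theorem 1.** *Let $\mathcal A$ have a dominated splitting of index $k$ with uniformly contracted $C_k$. An inertial manifold tangent to $S_k$ along $\mathcal A$ exists if and only if there is no strong connection.*

*Proof.* The chords between the forward images of a strong connection shrink, and their directions approach $C_k$. Short chords of a $C^1$ manifold tangent to $S_k$ approach $S_k$. This proves necessity.

Assume there is no strong connection. The Main Theorem of [8], applied to $\Phi_{-1}$, gives a $k$-dimensional $C^1$ submanifold $\Sigma$ that contains $\mathcal A$ in its interior and is tangent to $S_k$ along $\mathcal A$. It need not be invariant under the flow, so we construct another manifold from it.

We use standard facts about strong stable manifolds [15]. On a small positively invariant neighborhood of $\mathcal A$, the bundle $C_k$ extends continuously and invariantly. It is tangent to a continuous invariant family of exponentially contracted local leaves. There are $\eta>0$ and a narrow closed cone field around $C_k$ with the following properties.

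1. A short $C^1$ curve tangent to $C_k$ lies in one leaf.
2. Two points whose forward orbits stay $\eta$-close, with all chords in the cone, lie in one leaf. A vector whose forward images stay in the cone belongs to $C_k$.
3. Under the backward flow, a chord directed close enough to $C_k$ stays in the cone and grows exponentially, as long as its length is at most $\eta$ and its ends remain in the neighborhood.

*The flow of leaves.* The leaf of a point $X$ near $\mathcal A$ meets $\Sigma$ at a unique nearby point $\pi X$. The map $\pi$ is continuous and $\pi\Phi_t\pi=\pi\Phi_t$. Let $Y$ be the continuous vector field on $\Sigma$ obtained by projecting $F$ along $C_k$.

If $y(s)$ is an integral curve of $Y$, then $s\mapsto\Phi_{t-s}y(s)$ is tangent to $C_k$. By property 1, $y(t)=\pi\Phi_ty(0)$. Thus $Y$ is uniquely integrable, its flow is $\Psi_t=\pi\Phi_t$, and $\mathcal A$ is asymptotically stable for $\Psi_t$.

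Give $\Sigma$ a compatible smooth structure. Wilson's converse Lyapunov theorem for continuous, uniquely integrable vector fields [16] provides a smooth function $V\ge0$ near $\mathcal A$ that vanishes exactly on $\mathcal A$ and satisfies $dV(Y)<0$ elsewhere. For small $\varepsilon$, the set $\Sigma_\varepsilon=\{V\le\varepsilon\}$ is a compact manifold with boundary $\Gamma$. The map $(t,y)\mapsto\Psi_ty$ is a bijection from $[0,\infty)\times\Gamma$ onto $\Sigma_\varepsilon\setminus\mathcal A$.

*The manifold.* Put
$$\mathcal M=\mathcal A\cup\bigcup_{t\ge0}\Phi_t\Gamma .$$
This set is compact and positively invariant. The map $\pi:\mathcal M\to\Sigma_\varepsilon$ is a continuous bijection, hence a homeomorphism. Every point sufficiently close to $\mathcal A$ shares a leaf with a point of $\mathcal M$, which gives tracking.

Along $\Gamma$, the space $T\Gamma\oplus\mathbb RF$ projects along $C_k$ onto $T\Gamma\oplus\mathbb RY=T\Sigma$. Since $C_k$ is invariant, $\mathcal M\setminus\mathcal A$ is a $C^1$ manifold with boundary, transverse to $C_k$.

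*Smoothness on $\mathcal A$.* Consider the pairs $(X,e)$, where $X\in\mathcal A$ and $e$ is a limit of directions of chords of $\mathcal M$ whose ends both tend to $X$. The set of these pairs is closed and invariant under $D\Phi_t$ for all real $t$. Suppose that some $e$ is not in $S_k$. Backward iteration and domination then yield a pair with $e\in C_k$.

Move the approximating chords backward until their length reaches $\eta$ or one end reaches $\Gamma$. By property 3 this takes a finite time, which tends to infinity along the sequence. A subsequence of the final chords converges either to two distinct points of $\mathcal M$, or to one point of $\Gamma$ with a direction tangent to $\mathcal M$. In both cases all forward images stay in the cone. By property 2, the first case contradicts the injectivity of $\pi$ and the second contradicts transversality. Hence $e\in S_k$ always.

It follows that near $X\in\mathcal A$ the orthogonal projection of $\mathcal M$ to $S_k(X)$ is injective. It is open by invariance of domain. So $\mathcal M$ is locally the graph of a function that is strictly differentiable at points of $\mathcal A$ and $C^1$ elsewhere. Such a function is $C^1$, and the tangent space on $\mathcal A$ is $S_k$. ∎

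## II. Inertial manifold dimensions for distributed systems

### A. Complex Ginzburg–Landau equation

Consider
$$u_t=g(x)u+Du_{xx}-B|u|^2u,\qquad D=1+i\alpha,\quad B=1+i\beta,\quad\alpha\ne0,\tag{1}$$
on $[0,L]$, $L\ge1$, with no-flux boundary conditions. We extend functions evenly and $2L$-periodically. The gain $g$ is *admissible* if its extension is holomorphic for $|\mathrm{Im}\,x|\le1$ and satisfies $|g-1|\le1$ there. The standard equation has $g\equiv1$, and the amplitude turbulence studied in [6] corresponds to $\alpha=-2$, $\beta=3$.

Let $\mathcal A$ be the global attractor in $H^1(0,L)$. Dimensions are real dimensions, and angles are measured in $L^2$. The letters $c,C$ denote positive constants independent of $L$, $k$ and $g$.

**Theorem 2.** *There is $C=C(\alpha,\beta)$ such that the following holds for every $L\ge1$, every admissible $g$, and every even $k\ge CL^{3/2}$.*

*(a) The attractor has a dominated splitting of index $k$, and at all its points*
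$$\sin\theta_k\ge C^{-1}(L/k)^2\exp(-CL^2/k).$$

*(b) Equation (1) has a $k$-dimensional normally hyperbolic inertial manifold, tangent to $S_k$ along $\mathcal A$.*

We first record bounds that are uniform in $L$. Such bounds are well known [17], and we include the short argument to cover variable $g$.

**Lemma 1.** *There is $\rho=\rho(\alpha,\beta)>0$ such that, on every complete trajectory in $\mathcal A$, the functions $u$ and $\bar u$ extend holomorphically to $|\mathrm{Im}\,x|,|\mathrm{Im}\,t|\le\rho$ and are bounded there by $C$.*

*Proof.* Let $w(x)=\exp(-\sqrt{1+(x-x_0)^2})$, so that $|w'|\le w$. Integration over the line gives
$$\frac{d}{dt}\int w|u|^2\le C\int w|u|^2-2\int w|u|^4\le C-\int w|u|^2 .$$
Hence $\int w|u|^2\le C$ on $\mathcal A$ for all $x_0$.

Put $R=\sup_{\mathcal A}\|u\|_\infty$. The kernel of $e^{sD\partial_x^2}$ is bounded by $Cs^{-1/2}e^{-cx^2/s}$, and $|u|^3\le R|u|^2$. Duhamel's formula over a time $\tau\le1$ gives $R\le C\tau^{-1/2}+C\tau^{1/2}R$. A small $\tau$ yields $R\le C$.

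The functions $u(x+zs,t_0+\tau s)$ and $\bar u(x+zs,t_0+\tau s)$ solve a parabolic system in $(x,s)$ that depends holomorphically on $(z,\tau)$ near $(0,1)$. For complex $(z,\tau)$ it is solved by contraction in the supremum norm, on an $s$-interval independent of $L$ and $t_0$. This provides the extension. ∎

The central step is linear. Put $\kappa=\pi/L$, $k=2n$ and $q=(n-\frac12)\kappa$. The wave number $q$ lies midway between those of the first $n$ cosine modes and the rest. Write $\langle a\rangle(t)$ for the spatial mean of $a$.

**Lemma 2.** *Let $a,b$ be even and $2L$-periodic in $x$, and holomorphic and bounded by $M$ for $|\mathrm{Im}\,x|,|\mathrm{Im}\,t|\le\rho$. Put $\gamma(t)=-q^2+\mathrm{Re}\langle a\rangle$. There are $K,C$, depending only on $\alpha,\rho,M$, such that for $q\ge KL^{1/2}$ the equation*
$$z_t=Dz_{xx}+(a-\gamma)z+b\bar z\tag{2}$$
*has an exponential dichotomy on $\mathbb R$ in $L^2(0,L)$. The projection $P(t)$ onto the growing subspace has rank $k$, and the Green's function satisfies*
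$$\|\mathcal G(t,s)\|\le Cq^2e^{CL/q}e^{-\nu|t-s|},\tag{3}$$
*with $\nu>0$ independent of $a,b$. The projection depends continuously on $a,b$ under locally uniform convergence.*

The exponent $3/2$ has two sources. A gauge transformation reduces the perturbation from order $1$ to order $1/q$, which must be compared with the gap $q/L$. The same transformation amplifies errors by $e^{CL/q}$, which must be compared with the factor $e^{-cq}$ supplied by analyticity. Both comparisons require $q\gtrsim L^{1/2}$.

*Proof.* Treat $z$ and $\bar z$ as independent components. On $L^2((\mathbb R/2L\mathbb Z)\times\mathbb R;\mathbb C^2)$ consider
$$\mathcal K=\partial_t-\begin{pmatrix}D&0\\0&\bar D\end{pmatrix}\partial_x^2-q^2-A,\qquad A=\begin{pmatrix}a-\mathrm{Re}\langle a\rangle&b\\ \bar b&\bar a-\mathrm{Re}\langle a\rangle\end{pmatrix},$$
with domain $\{z:z,z_t,z_{xx}\in L^2\}$. The entries of $A$ extend holomorphically and boundedly to the same strips. Steps 1–3 prove
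$$\|z\|\le Ce^{CL/q}\|\mathcal Kz\|.\tag{4}$$
Since $q\ge K$, we may assume that $q$ is large and that $|\alpha|q\ge1$.

*Step 1: localization in frequency.* On $e^{i(\xi x+\omega t)}$ the constant part of $\mathcal K$ has symbols $s_1=i\omega+D\xi^2-q^2$ and $s_2=i\omega+\bar D\xi^2-q^2$. Their real and imaginary parts give
$$|s_{1,2}|\ge c\left(q\,\big||\xi|-q\big|+|\omega\pm\alpha q^2|\right).\tag{5}$$
Let $Z$ consist of the four points $(\pm q,\pm\alpha q^2)$. We use the $\ell^1$ distance in the frequency plane and write $d$ for the distance to $Z$. The points of $Z$ are at least $2q$ apart, and $|s_{1,2}|\ge cd$.

For $m\in\mathbb Z^2$, let $\Pi_m$ be the Fourier projection onto the square $m+[0,1)^2$. If $W$ is bounded and holomorphic in the strips, shifting the contours in $x$ and $t$ gives
$$\|\Pi_mW\Pi_j\|\le Ce^{-\rho|m-j|}\sup|W|.\tag{6}$$
Put $f=\mathcal Kz$, $z_m=\|\Pi_mz\|$ and $f_m=\|\Pi_mf\|$. Then
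$$c\,(d(m)-2)\,z_m\le f_m+C\sum_je^{-\rho|m-j|}z_j .$$
Let $r=q/4$, $\sigma=\rho/2$ and $h(m)=\sigma\min(d(m),r)$. Multiply by $e^{h(m)}$ and use Young's inequality. Where $d(m)$ exceeds a large constant, the sum is absorbed by the left side. Elsewhere $h$ is bounded by a constant. Therefore
$$\|(e^{h(m)}z_m)\|_{\ell^2}\le C(\|z\|+e^{\sigma r}\|f\|).$$

For $p\in Z$ put $\chi_p=\sum_{|m-p|\le r}\Pi_m$. If exactly one of $m,j$ occurs in this sum, then $h(j)\ge\sigma(r-|m-j|)$. By (6),
$$\|\Pi_m[A,\chi_p]\Pi_j\|\,e^{-h(j)}\le Ce^{-\sigma r}e^{-\sigma|m-j|}.$$
The constant part of $\mathcal K$ commutes with $\chi_p$, and $h=\sigma r$ outside the four sums. We conclude that
$$\|\mathcal K\chi_pz\|+\Big\|z-\sum_{p'\in Z}\chi_{p'}z\Big\|\le C(\|f\|+e^{-cq}\|z\|).\tag{7}$$

*Step 2: the gauge function.* We solve
$$\varphi_t-2iqD\varphi_x=a-\mathrm{Re}\langle a\rangle .\tag{8}$$
On the mode $e^{i\xi x}$ the left side acts as $\partial_t+2qD\xi$. Integrate forward in time for $\xi>0$ and backward for $\xi<0$, and sum the geometric series. This gives
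$$\varphi=G*(a-\langle a\rangle)+i\int_0^t\mathrm{Im}\langle a\rangle\,dt',\qquad G=\frac1{4L}\Big(i\cot\frac{\pi\zeta}{2L}-\mathrm{sgn}\,t\Big),\qquad \zeta=x+2iqDt .$$
The measure $dx\,dt$ is area in the $\zeta$-plane divided by $2q$. For $|\mathrm{Re}\,\zeta|\le L$ and $j=0,1,2$,
$$|\partial_x^jG|\le C|\zeta|^{-j-1}e^{-|\mathrm{Im}\,\zeta|/L}.$$
In particular $\|G\|_{L^1}\le CL/q$. So $\varphi$ is holomorphic in the strips, and there
$$|\mathrm{Re}\,\varphi|\le C(1+L/q).\tag{9}$$

Split $G$ by a smooth cutoff at $|\zeta|\approx1/2$. Put derivatives on $a$ in the inner part and on the kernel in the outer part. With $\ell=1+\log L$ we obtain, for real $x,t$,
$$|\varphi_x|\le C\ell/q,\qquad|\varphi_{xx}|\le C/q,\qquad|\varphi_t|\le C\ell .\tag{10}$$
The last bound follows from (8). Note that $\ell^2\le Cq$.

*Step 3: the estimate near a point of $Z$.* Let $y$ have frequencies within distance $r+2$ of some $p\in Z$. We claim that
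$$\|y\|\le Ce^{CL/q}(\|\mathcal Ky\|+e^{-cq}\|y\|).\tag{11}$$
By reflection in $x$ and by conjugation with exchange of components, it suffices to take $p=(q,-\alpha q^2)$.

Write $y=e^{i(qx-\alpha q^2t)}e^{\varphi}\eta$, with the same scalar factor in both components. By (8), $\mathcal K$ acts on $\eta$ as $\mathcal K_0-E$. Here $\mathcal K_0$ has symbols $s_{1,2}(q+\xi,\omega-\alpha q^2)$, and
$$
\begin{aligned}
(E\eta)_1&=D(2\varphi_x\partial_x+\varphi_{xx}+\varphi_x^2)\eta_1+b\eta_2,\\
(E\eta)_2&=\bar D(2\varphi_x\partial_x+\varphi_{xx}+\varphi_x^2)\eta_2+(2iq\bar D\varphi_x-\varphi_t+\bar a-\mathrm{Re}\langle a\rangle)\eta_2+\bar b\eta_1 .
\end{aligned}
$$
The function $\eta$ is antiperiodic, so its wave numbers satisfy $|\xi|\ge\kappa/2$.

Let $w$ be the part of $\eta$ with frequencies in $|\xi|+|\omega|\le q/2$, and put $H=(\mathcal K_0-E)w$. From (5) and (10),
$$
\begin{aligned}
c\Big(q\|\partial_xw_1\|+\frac qL\|w_1\|\Big)&\le\|H\|+\frac{C\ell}q\|\partial_xw_1\|+\frac Cq\|w_1\|+C\|w_2\|,\\
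cq^2\|w_2\|&\le\|H\|+C\ell\|w_2\|+C\|w_1\|.
\end{aligned}
$$
The second line is where $\alpha\ne0$ is essential. It gives $\|w_2\|\le Cq^{-2}(\|H\|+\|w_1\|)$. Substitute this into the first line. Since $1/q\le K^{-2}q/L$, all terms on the right except $\|H\|$ are absorbed for large $K$. Thus
$$\|w\|\le C(1+L/q)\|H\|.$$

The frequencies of $e^\varphi\eta$ lie within $q/4+2$ of the origin. Apply (6) to $W=e^{-\varphi}$, using (9). It shows that $\eta-w$ and its derivatives up to second order have norms at most $Ce^{CL/q-cq}\|y\|$. The coefficients of $\mathcal K_0-E$ are $O(q^2)$. After decreasing $c$ we get
$$\|H\|\le Ce^{CL/q}(\|\mathcal Ky\|+e^{-cq}\|y\|).$$
Finally $\|y\|\le Ce^{CL/q}\|\eta\|$, which proves (11).

Apply (11) to each $\chi_pz$ and use (7):
$$\|z\|\le Ce^{CL/q}(\|f\|+e^{-cq}\|z\|).$$
Since $L/q\le q/K^2$ and $q\ge K$, the last term is absorbed for large $K$. This proves (4).

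*Step 4: the dichotomy.* Estimate (4) holds uniformly when $(a,b)$ is multiplied by $\mu\in[0,1]$. At $\mu=0$ the operator is invertible, because $q\notin\kappa\mathbb Z$. By the method of continuity, $\mathcal K$ is invertible. By uniqueness, its inverse preserves evenness and the relation $z_2=\bar z_1$.

Thus (2), with any forcing in $L^2(\mathbb R;L^2(0,L))$, has a unique mild solution in that space. For an exponentially bounded evolution family, this property implies an exponential dichotomy [18].

To estimate its constants, let $N_q\ge1$ be the constant in (4), and put $\nu=1/(2N_q)$ and $\tau=q^{-2}$. The evolution operator $U(t,s)$ of (2) is bounded by $C$ for $0\le t-s\le\tau$. Let $\psi$ decrease linearly from $1$ to $0$ on $[s,s+\tau]$ and vanish elsewhere. The function $\mathcal G(t,s)v-\psi(t)U(t,s)v$ solves (2) with a forcing supported in $[s,s+\tau]$, of norm at most $Cq\|v\|$.

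Multiply this function by $e^{\nu\min(|t-s|,T)}$, apply (4), absorb the derivative of the weight, and let $T\to\infty$. The result is
$$\|e^{\nu|t-s|}\mathcal G(t,s)v\|_{L^2(dt)}\le CN_qq\|v\|.$$
A solution at time $t$ is bounded by $Cq$ times its $L^2$ norm over $[t-\tau,t]$. This gives (3) for $t<s$ and for $t\ge s+\tau$. In particular it bounds $P(s)=-\mathcal G(s-0,s)$, and (3) on the remaining interval follows.

For two sets of coefficients,
$$\mathcal G(t,s)-\mathcal G'(t,s)=\int\mathcal G(t,t')(A-A')(t')\,\mathcal G'(t',s)\,dt'.$$
Together with (3), this proves the continuity of $P$. Its rank is therefore independent of $\mu$, and at $\mu=0$ it equals $2n=k$. ∎

*Proof of Theorem 2.* The difference $v=u_1-u_2$ of two trajectories in $\mathcal A$ satisfies
$$v_t=Dv_{xx}+av+b\bar v,\qquad a=g-B(|u_1|^2+|u_2|^2),\qquad b=-Bu_1u_2 .$$
For $u_1=u_2$ these coefficients give the variational equation. By Lemma 1, Lemma 2 applies to every pair once $k\ge CL^{3/2}$. Denote the corresponding function $\gamma$ by $\gamma_{12}$. For large $K$ we have $\gamma_{12}\le-q^2/2$, and $z=v\exp(-\int_0^t\gamma_{12})$ solves (2).

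First take $u_1=u_2$. By analyticity, each point of $\mathcal A$ lies on a unique complete trajectory, and this trajectory depends continuously on the point. The scalar factor relating $v$ and $z$ affects neither angles nor ratios of growth. Hence $S_k=\operatorname{im}P$ and $C_k=\ker P$ form a dominated splitting with uniformly contracted $C_k$. Estimate (3) bounds $\|P\|$, and $q=\pi(k-1)/(2L)$. This proves (a).

Next suppose that $u_2(0)$ lies on the strong stable manifold of $u_1(0)$. Vectors in $C_k$ decay at least as fast as $\exp(\int_0^t\gamma_{11}-\nu t)$. Distances on the strong stable manifold decay at the same rate, up to an arbitrarily small loss in the exponent. So $\|v(t)\|=O(\exp\int_0^t\gamma_{11})$ as $t\to+\infty$. Moreover, $\gamma_{12}-\gamma_{11}=\langle|u_1|^2-|u_2|^2\rangle$ decays exponentially. Thus $z$ is bounded for $t\ge0$.

It is also bounded for $t\le0$, because $v$ is bounded and $\gamma_{12}<0$. An equation with an exponential dichotomy has no nonzero solution bounded on $\mathbb R$. Hence $u_1=u_2$, and there is no strong connection.

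To apply Theorem 1 we use the classical construction [1–3, 19], with no control of the dimension. Cut off the nonlinearity outside an absorbing ball in $H^1$. The spectral gaps are unbounded. Hence for every $\Lambda$ there is a $C^1$ invariant graph $\mathcal M_0$ over finitely many modes that contains $\mathcal A$ and has exponential tracking. Its tangent spaces contain all vectors with a backward continuation of growth $O(e^{\Lambda|t|})$.

Take $\Lambda>q^2+C$, so that $S_k\subset T\mathcal M_0$. On $\mathcal M_0$ we have a finite-dimensional $C^1$ flow that agrees with (1) near $\mathcal A$. It has the dominated splitting $S_k\oplus(C_k\cap T\mathcal M_0)$ and no strong connection. Theorem 1 gives a $k$-dimensional inertial manifold inside $\mathcal M_0$. Combining the two tracking properties proves (b). ∎

### B. Sharpness for an inhomogeneous gain

We now show that both estimates in Theorem 2 are optimal over admissible $g$.

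**Theorem 3.** *There are $c,C>0$ such that the following holds for all sufficiently large $L$.*

*(a) For some admissible $g$ and some even $k\ge cL^{3/2}$, the attractor has no dominated splitting of index $k$. In particular, there is no normally hyperbolic inertial manifold of that dimension.*

*(b) For every even $k\ge CL^{3/2}$ there is an admissible $g$ such that, at $u=0$,*
$$\min(\theta_k,\theta_{k+2})\le C\exp(-cL^2/k).$$

*Proof.* In this proof $k=2n$ and $q=n\kappa$. Assume $c_0L^{1/2}\le q\le L$, where $c_0>0$ is fixed and $L$ is large. Part (b) is trivial for $q>L$. Consider
$$g=1+D(\delta\cos\kappa x+\varepsilon\cos2qx),\qquad|\delta|\le\delta_0=\frac1{24|D|},\qquad|\varepsilon|\le\varepsilon_0=\frac{e^{-2q}}{2|D|},$$
with complex $\delta,\varepsilon$. All these gains are admissible.

The linearization at $u=0$ is the complex-linear operator $D\partial_x^2+g$. Order its eigenvalues $\lambda_0,\lambda_1,\dots$ by decreasing real part, counting multiplicities. Dominated splittings of indices $k$ and $k+2$ require
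$$\mathrm{Re}\,\lambda_{n-1}>\mathrm{Re}\,\lambda_n>\mathrm{Re}\,\lambda_{n+1}.\tag{12}$$
Suppose that (12) holds on the whole bidisc. Then $\lambda_n$ is holomorphic there, and so is $T(\delta)=D^{-1}\partial_\varepsilon\lambda_n(\delta,0)$. We show that $T$ oscillates rapidly for real $\delta$ and must therefore be large for complex $\delta$.

For real $\delta$, first-order perturbation theory gives $T=\int_0^L\psi^2\cos2qx\,dx$. Here $\psi$ is the normalized real Neumann eigenfunction with $n$ zeros of
$$\psi''+Q^2\psi=0,\qquad Q^2=\mu+\delta\cos\kappa x,\qquad|\mu-q^2|\le\delta_0 .$$
Write $\psi=RQ^{-1/2}\cos\vartheta$ and $\psi'=-RQ^{1/2}\sin\vartheta$. Both $\vartheta'-Q$ and $(\log R)'$ are $O(|Q'|/Q)=O(\kappa q^{-2})$. Also,
$$Q=\sqrt\mu+\frac{\delta\cos\kappa x}{2q}+O(q^{-3}),\qquad\vartheta(0)=0,\qquad\vartheta(L)=qL .$$
Consequently $R^2/Q$ is constant up to a relative error $O(q^{-2})$, and
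$$\vartheta=qx+\frac{\delta\sin\kappa x}{2q\kappa}+O(L/q^3).$$

Substitute this into $T$. The rapidly oscillating terms contribute $O(1/(qL))$ after integration by parts. We obtain
$$T(\delta)=\tfrac12J_0\Big(\frac{L\delta}{\pi q}\Big)+O(L/q^3),\qquad T(0)=\tfrac12,$$
where $J_0$ is the Bessel function.

On $0\le\delta\le\delta_0/4$, the extrema of the first term alternate in sign and have modulus at least $c(q/L)^{1/2}$. The ratio of the error to this modulus is $O(L^{3/2}q^{-7/2})=O(L^{-1/4})$. So $T$ has at least $cL/q-2$ zeros on this interval. Jensen's formula gives
$$\max_{|\delta|\le\delta_0/2}|T(\delta)|\ge c_1e^{c_1L/q},\tag{13}$$
with $c_1>0$ depending only on $\alpha$.

For (b), condition (12) holds by Theorem 2. The function $T$ is the complex trace of $(P_{k+2}-P_k)\cos2qx$, and $P_{k+2}-P_k$ has complex rank one. Hence
$$|T|\le\frac1{\sin\theta_k}+\frac1{\sin\theta_{k+2}},$$
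and (13) proves (b).

For (a), put $\Lambda_j=\lambda_0+\dots+\lambda_{j-1}$ for $j=n,n+1$. Under (12) these sums are holomorphic. Compute each as a trace in an orthonormal basis of its invariant subspace. Ky Fan's inequality for $-\partial_x^2$ and the bound $|g-1|\le1$ give
$$\mathrm{Re}\,\Lambda_j\le\mathrm{Re}\,\Lambda_j(0,0)+j .$$
Apply the Borel–Carathéodory inequality on complex lines through the origin. It yields $|\Lambda_j-\Lambda_j(0,0)|\le2j$ on the bidisc of half the size. Since $\lambda_n=\Lambda_{n+1}-\Lambda_n$, Cauchy's estimate gives
$$|T(\delta)|\le Cne^{2q},\qquad|\delta|\le\delta_0/2 .$$

Choose $c_0$ with $c_0^2<c_1/4$, and let $q$ be the smallest multiple of $\kappa$ that is at least $c_0L^{1/2}$. For large $L$ the last bound contradicts (13). Thus (12) fails for some admissible $g$, with $n\ge c_0L^{3/2}/\pi$. ∎

### C. Chain of Lorenz systems

The second example of [6] is the chain
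$$\dot x_n=10(y_n-x_n),\qquad\dot y_n=28x_n-y_n-x_nz_n+\epsilon(\Delta y)_n,\qquad\dot z_n=x_ny_n-\tfrac83z_n,$$
of $N$ oscillators, where $\Delta$ is the second difference with no-flux boundary conditions. Computations at $\epsilon=0.5$ and $\epsilon=5$ indicated that there is no low-dimensional inertial manifold. For normally hyperbolic manifolds containing the global attractor, this can be proved.

**Proposition.** *For $0\le\epsilon\le9$, every dominated splitting of positive index $k$ on the global attractor has $k\ge2N$.*

*Proof.* The synchronous subspace contains the global attractor $\mathcal A_0$ of a single Lorenz system, which is connected. Over $\mathcal A_0$ the variational equation splits into three-dimensional blocks labeled by the eigenvalues $\mu\in[0,4]$ of $-\Delta$. The block projections preserve $S_k$ and $C_k$, because these bundles are characterized by growth rates. So the dimension $k_0$ of the part of $S_k$ in the block $\mu=0$ is constant on $\mathcal A_0$.

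At the origin, each block has the eigenvalue $-8/3$ and the two roots of
$$(\lambda+10)(\lambda+1+\epsilon\mu)=280 .$$
For $\epsilon\le9$ one root is greater than $-8/3$ and the other is less than $-10$. The largest root occurs at $\mu=0$. If $\epsilon>0$ it occurs only there, and if $\epsilon=0$ all blocks coincide. In either case $k_0\ge1$.

At the nonzero equilibria, the block $\mu=0$ has characteristic polynomial
$$\lambda^3+\tfrac{41}3\lambda^2+\tfrac{304}3\lambda+1440 .$$
It has no nonnegative real root, and by the Routh–Hurwitz criterion it has two roots with positive real part. The two leading eigenvalues are therefore complex conjugate, so $k_0\ne1$.

Thus $k_0\ge2$, and at the origin $S_k$ contains an eigenvector with eigenvalue $-8/3$. By domination it contains all $2N$ eigenvectors with eigenvalues at least $-8/3$. ∎

## Conclusion

A dominated splitting with a uniformly contracted second bundle is tangent to an inertial manifold exactly when the attractor has no strong connection. For the dispersive Ginzburg–Landau equation we have verified these conditions at every even index $k\ge CL^{3/2}$. In exact arithmetic, the angle method therefore needs at most $O(L^{3/2})$ vectors to find a nonvanishing angle, and every even index above this threshold is the dimension of an actual inertial manifold. Theorem 3 also exposes a limitation of the method. With a fixed tolerance, it can reject an index of order $L^2$ at which a manifold exists.

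Several questions remain open. The sharpness proof uses a spatially varying gain, and we have not proved a matching lower bound for $g\equiv1$. The case $\alpha=0$ is not covered, and the manifolds are not claimed to be graphs over Fourier modes. The constants are not explicit, so the results do not predict the value $10$ reported in [6] for $L=8$. They concern the whole global attractor and are compatible with the linear growth in $L$ observed along typical trajectories [4, 5].
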